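\documentclass[12pt]{article}

\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}

\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\sat}{sat}

\title{On Sharp Constants in Edge-Colored Clique Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the $n$-vertex graphs, edge-colored from a palette of $t$ colors, in which no $K_k$ carries exactly $c$ colors, although such a clique appears whenever a missing edge is inserted in any color. Let $\sat_t(n,\C_c(K_k))$ be the least number of edges in such a graph. Ferrara et al.\ showed that this function has order $n\log n$ when $\binom{k-1}{2}+2\le c\le\binom k2$, and order $n$ for smaller $c$.

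We find the leading constant throughout the $n\log n$ range, for every $k$ and every $t\ge c$. It was previously known only for triangles. The rainbow case $c=\binom k2$ solves a problem of Kor\'andi, and shows that for $k\ge4$ his lower bound is tight precisely when $t$ reaches a threshold of size $(4/\e+o(1))k^2$. In the linear range with $k\ge4$ and $c\ge2$, we find the exact value for large $n$, apart from $k-2$ pairs $(c,t)$ for each $k$. For those pairs we reduce the leading constant to a finite problem.

{\bf Keywords: saturation; edge-coloring; rainbow clique; zero-error capacity}
\end{abstract}

\section{Edge-Colored Saturation of Cliques}

A graph is \textit{saturated} for a family $\mathcal F$ if it has no subgraph in $\mathcal F$ and is edge-maximal with this property. Erd\H os, Hajnal and Moon \cite{EHM} found the fewest edges that an $n$-vertex graph saturated for a clique can have. The large literature that grew from their result is surveyed in \cite{CFFS}.

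The colored version of the problem goes back to Hanson and Toft \cite{HT}, who settled it for monochromatic cliques. A \textit{$t$-edge-colored graph} is a graph $G$ together with a map $\phi:E(G)\to[t]=\{1,\dots,t\}$, and it is \textit{rainbow} if $\phi$ is injective. Let $\HH$ be a family of such graphs. We call $G$ \textit{$(\HH,t)$-saturated} if no colored subgraph of $G$ lies in $\HH$, while one does as soon as any nonedge is inserted in any color from $[t]$. The smallest size of an $(\HH,t)$-saturated graph on $n$ vertices is written $\sat_t(n,\HH)$. As in \cite{FJL}, the family $\C_c(H)$ consists of the colorings of $H$ that use exactly $c$ colors from $[t]$, and $\R(H)=\C_{e(H)}(H)$ consists of the rainbow ones. Logarithms are natural, and implied constants may depend on the fixed parameters $k$, $c$, $t$ and $r$.

\subsection{Cliques with Many Colors}

Barrus, Ferrara, Vandenbussche and Wenger \cite{BFVW} conjectured that $\sat_t(n,\R(K_k))=\Theta(n\log n)$. Independent proofs were given by Gir\~ao, Lewis and Popielarz \cite{GLP}, by Kor\'andi \cite{K}, and by Ferrara, Johnston, Loeb, Pfender, Schulte, Smith, Sullivan, Tait and Tompkins \cite{FJL}. The main theorem of the last paper covers every number of colors.

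\begin{theorem}[Ferrara et al.\ \cite{FJL}]\label{thm:old}
Fix $k\ge3$, $1\le c\le\binom k2$ and $t\ge c$. Then $\sat_t(n,\C_c(K_k))$ is $\Theta(n\log n)$ if $c\ge\binom{k-1}{2}+2$, and is $\Theta(n)$ otherwise.
\end{theorem}

The lower bound obtained there in the first case is $(\frac13-o(1))\frac{n\log n}{\log t}$. For rainbow cliques, Kor\'andi \cite{K} proved the stronger estimate
\begin{equation}\label{eq:korandi}
\sat_t(n,\R(K_k))\ge\frac{t\,(1+o(1))}{(t-k+2)\log(t-k+2)}\,n\log n,
\end{equation}
and showed that equality holds for $k=3$. He expected \eqref{eq:korandi} not to be tight for larger cliques, and raised the following problem.

\begin{problem}[Kor\'andi \cite{K}]\label{prob}
Find the asymptotic value of $\sat_t(n,\R(K_k))$ for all $k$.
\end{problem}

To our knowledge these bounds have not been improved since. The later work on cliques in \cite{BJLMO,CHLT} concerns an unlimited palette, for which the saturation number is linear. Our main result replaces the $\Theta(n\log n)$ in Theorem \ref{thm:old} by an asymptotic formula for all $k$, $c$ and $t$. For integers $r\ge1$ and $t\ge2r+1$, define the positive number
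\[
\mu(t,r)=\min\bigl\{(t-r)\log(t-r),\ \ (t-1)\log(t-1)-(2r-1)\log(2r-1)\bigr\}.
\]

\begin{theorem}\label{thm:main}
Fix $k\ge3$, $\binom{k-1}{2}+2\le c\le\binom k2$ and $t\ge c$, and put $r=c-\binom{k-1}{2}-1$. Then
\[
\sat_t(n,\C_c(K_k))=\frac{t}{\mu(t,r)}\,n\log n+O\!\left(n(\log n)^{1-\frac1{20r}}\right).
\]
\end{theorem}

Here $1\le r\le k-2$, and the case $r=k-2$ solves Problem \ref{prob}. We prove Theorem \ref{thm:main} in Section \ref{sec:asymptotics}. In Section \ref{sec:linear} we sharpen the linear case of Theorem \ref{thm:old}, in most instances to an exact formula.

\subsection{A Threshold in the Size of the Palette}

Each of the two terms in $\mu(t,r)$ can be the smaller one. For example, Theorem \ref{thm:main} gives
\[
\sat_6(n,\R(K_4))=\left(\frac{6}{\log(3125/27)}+o(1)\right)n\log n.
\]
This constant is about $1.263$, whereas \eqref{eq:korandi} gives about $1.082$. With twelve or more colors, however, \eqref{eq:korandi} is tight for $K_4$. Every larger clique has a threshold of the same kind.

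\begin{corollary}\label{cor:threshold}
For each $k\ge4$ there is an integer $t_0(k)>\binom k2$ such that, for $t\ge\binom k2$, the bound \eqref{eq:korandi} is asymptotically tight if and only if $t\ge t_0(k)$. Moreover $t_0(4)=12$, and $t_0(k)=(4/\e+o(1))k^2$ as $k\to\infty$.
\end{corollary}

\begin{proof}
Let $r=k-2$. By Theorem \ref{thm:main}, the bound is tight exactly when
\begin{equation}\label{eq:threshold}
(t-1)\log(t-1)-(t-r)\log(t-r)\ge(2r-1)\log(2r-1).
\end{equation}
The left side increases with $t$, and by the mean value theorem it equals $(r-1)\log(\e\xi)$ for some $\xi\in(t-r,t-1)$. Put $\theta=(2r-1)^{2+1/(r-1)}/\e$. Then \eqref{eq:threshold} fails for $t\le\theta+1$ and holds for $t\ge\theta+r$. This gives the threshold and its asymptotic value.

To see that $t_0(k)>\binom k2$, we check that $\binom k2-1=r(r+3)/2$ is less than $\theta$. For $r=2$ this reads $5<27/\e$, and for $r\ge3$ we have $r(r+3)/2\le\frac9{25}(2r-1)^2<\theta$. Finally, $t_0(4)=12$ because $10^{10}/9^9<27<11^{11}/10^{10}$.
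\end{proof}

\section{Sharp Asymptotics}\label{sec:asymptotics}

We start with a lower bound that is not restricted to cliques, and afterwards give a matching construction. Say that an edge $uv$ is the \textit{spine of a rainbow $r$-book} if $u$ and $v$ have common neighbors $w_1,\dots,w_r$ such that the $2r+1$ edges $uv,uw_1,vw_1,\dots,uw_r,vw_r$ have distinct colors.

\begin{theorem}\label{thm:lower}
Fix $r\ge1$ and $t\ge2r+1$. Let $\HH$ be a family of $t$-edge-colored graphs such that every edge of every $H\in\HH$ is the spine of a rainbow $r$-book in $H$. Then
\[
\sat_t(n,\HH)\ge\frac{t}{\mu(t,r)}\,n\log n-O(n\log\log n).
\]
\end{theorem}

The first step is to translate saturation into a matching condition on the palette. For vertices $u$ and $v$ of a $t$-edge-colored graph, let $D(u,v)$ be the simple graph on $[t]$ whose edges are the pairs $\{\phi(uw),\phi(vw)\}$, where $w$ is a common neighbor of $u$ and $v$ with $\phi(uw)\ne\phi(vw)$. Call a graph $D$ on $[t]$ \textit{$r$-robust} if $D-a$ has a matching with $r$ edges for every $a\in[t]$. Inserting a nonedge in each color $a$ in turn gives the following.

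\begin{observation}\label{obs:robust}
Let $\HH$ satisfy the hypothesis of Theorem \ref{thm:lower}. In an $(\HH,t)$-saturated graph, $D(u,v)$ is $r$-robust for all distinct nonadjacent $u$ and $v$.
\end{observation}

Both of our bounds rest on a list of the obstructions to robustness. A \textit{barrier} is a partition $P=(S;C_1,\dots,C_p)$ of $[t]$ into nonempty sets such that
\[
|S|+\sum_{i=1}^p\fl{|C_i|/2}\le r.
\]
The sets $C_1,\dots,C_p$, but not $S$, are the \textit{classes} of $P$. A pair of colors \textit{crosses} $P$ if its members lie in two different classes.

\begin{lemma}\label{lem:barrier}
Let $r\ge1$ and $t\ge2r+1$. A graph $D$ on $[t]$ is $r$-robust if and only if every barrier is crossed by an edge of $D$.
\end{lemma}

\begin{proof}
Suppose that no edge crosses the barrier $(S;C_1,\dots,C_p)$, and take $a\in S$. Each edge of $D-a$ meets $S-\{a\}$ or lies inside a class. So a matching in $D-a$ has at most $|S|-1+\sum_i\fl{|C_i|/2}\le r-1$ edges.

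For the converse we use the Tutte--Berge formula \cite{B}. It states that the matching number of a graph $F$ is the minimum over $S'\subseteq V(F)$ of $|S'|+\sum_C\fl{|C|/2}$, where $C$ runs over the vertex sets of the components of $F-S'$. If $F=D-a$ has matching number at most $r-1$, take a minimizing set $S'$ and let $S=S'\cup\{a\}$. Then $S$ and the components of $D-S$ form a barrier that no edge crosses.
\end{proof}

For a barrier $P=(S;C_1,\dots,C_p)$ with $|S|=s$, put
\[
h(P)=\sum_{i=1}^p|C_i|\log\frac{t-s}{|C_i|}=(t-s)\log(t-s)-\sum_{i=1}^p|C_i|\log|C_i|.
\]

\begin{lemma}\label{lem:min}
For $r\ge1$ and $t\ge2r+1$, the minimum of $h(P)$ over all barriers is $\mu(t,r)$.
\end{lemma}

\begin{proof}
The function $\psi(x)=(2x+1)\log(2x+1)$ is increasing and convex on $[0,\infty)$, and $\psi(0)=0$. It is therefore superadditive. For a barrier with $|S|=s$ we obtain
\[
\sum_i|C_i|\log|C_i|\le\sum_i\psi(\fl{|C_i|/2})\le\psi(r-s),
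\]
so $h(P)\ge g(s)$, where $g(s)=(t-s)\log(t-s)-\psi(r-s)$. For real $s\in[1,r]$ we have $t-s>2r-2s+1>0$, and hence
\[
g''(s)=\frac1{t-s}-\frac4{2r-2s+1}<0.
\]
Thus $h(P)\ge\min\{g(r),g(1)\}=\mu(t,r)$. The value $g(r)$ is attained when $|S|=r$ and all classes are singletons. The value $g(1)$ is attained when $|S|=1$, one class has size $2r-1$, and the other classes are singletons.
\end{proof}

The next proof is a weighted form of Kor\'andi's argument \cite{K}, which draws on Katona and Szemer\'edi \cite{KS} and on F\"uredi, Horak, Pareek and Zhu \cite{FHPZ}. In our terms, \eqref{eq:korandi} comes from the barriers whose classes are all singletons.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $\mu=\mu(t,r)$, and let $G$ be $(\HH,t)$-saturated of order $n$. We may assume that $e(G)\le\frac t\mu n\log n$. Let $\Delta=(\log n)^2$, let $B$ be the set of vertices of degree more than $\Delta$, and let $A=V(G)-B$. Then $|B|=O(n/\log n)$. For $a\in[t]$, let $e_a$ be the number of edges of color $a$ between $A$ and $B$.

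Take a barrier $P=(S;C_1,\dots,C_p)$ with $h(P)=\mu$, and let $s=|S|$. Set $\omega(a)=0$ for $a\in S$ and $\omega(a)=\log\frac{t-s}{|C_i|}$ for $a\in C_i$, so that $\sum_a\omega(a)=\mu$. Let each $w\in B$ independently choose a class $C(w)$, choosing $C_i$ with probability $|C_i|/(t-s)$. A vertex $u\in A$ \textit{survives} if $\phi(uw)\in S\cup C(w)$ for every $w\in N(u)\cap B$.

Any two survivors are at distance at most $2$ in $G[A]$. Indeed, if $u,v\in A$ are farther apart, then they are nonadjacent and all their common neighbors are in $B$. By Observation \ref{obs:robust} and Lemma \ref{lem:barrier}, some $w\in B$ has $\phi(uw)$ and $\phi(vw)$ in different classes, so $u$ and $v$ cannot both survive. Hence there are always at most $1+\Delta^2$ survivors. Taking expectations and applying Jensen's inequality,
\[
1+\Delta^2\ge\sum_{u\in A}\exp\Bigl(-\sum_{w\in N(u)\cap B}\omega(\phi(uw))\Bigr)\ge|A|\exp\Bigl(-\frac1{|A|}\sum_{a\in[t]}\omega(a)e_a\Bigr).
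\]
Consequently,
\begin{equation}\label{eq:weighted}
\sum_{a\in[t]}\omega(a)e_a\ge|A|\log\frac{|A|}{1+\Delta^2}=n\log n-O(n\log\log n).
\end{equation}
Each permutation of $[t]$ carries $P$ to a barrier with the same value of $h$, so \eqref{eq:weighted} remains true when the weights are permuted. The average of its left side over all permutations is $\frac\mu t\sum_ae_a$, which is at most $\frac\mu te(G)$. The theorem follows.
\end{proof}

This gives the lower bound in Theorem \ref{thm:main}.

\begin{corollary}\label{cor:lower}
With $k$, $c$, $t$ and $r$ as in Theorem \ref{thm:main},
\[
\sat_t(n,\C_c(K_k))\ge\frac{t}{\mu(t,r)}\,n\log n-O(n\log\log n).
\]
\end{corollary}

\begin{proof}
Since $k-1\ge r+1$, we have $t\ge c\ge\binom{r+1}2+r+1\ge2r+1$. Let $uv$ be an edge in a copy of $K_k$ with exactly $c$ colors. The edges from $\{u,v\}$ to the other $k-2$ vertices carry at least $c-1-\binom{k-2}2=(k-2)+r$ colors other than $\phi(uv)$. Examine these $k-2$ vertices $w$ one at a time. Each pair of edges $uw,vw$ reveals at most two such colors not seen earlier, so at least $r$ of the pairs reveal exactly two. Thus $uv$ is the spine of a rainbow $r$-book, and Theorem \ref{thm:lower} applies.
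\end{proof}

We now show that the constant in Corollary \ref{cor:lower} is best possible.

\begin{theorem}\label{thm:upper}
With $k$, $c$, $t$ and $r$ as in Theorem \ref{thm:main},
\[
\sat_t(n,\C_c(K_k))\le\frac{t}{\mu(t,r)}\,n\log n+O\!\left(n(\log n)^{1-\frac1{20r}}\right).
\]
\end{theorem}

As in Kor\'andi's construction for triangles, we join a large independent set to a core of logarithmic size, and color the edges at each vertex of the independent set by a codeword. Larger cliques bring two new requirements. Any two codewords must cross every barrier. Also, the core must supply cliques in the right colors without creating a forbidden $K_k$. The next two lemmas address these requirements in turn.

For words $x,y\in[t]^m$, let $D(x,y)$ be the graph on $[t]$ whose edges are the pairs $\{x(i),y(i)\}$ with $x(i)\ne y(i)$. With $o(L^3)$ in place of its error term, the following lemma can be deduced from the capacity theorem of Gargano, K\"orner and Vaccaro \cite{GKV94}. We give a direct proof. It is a two-dimensional variant of their idea \cite{GKV93,GKV94} of linking neighboring blocks of a word and examining an extreme block in which two words differ.

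\begin{lemma}\label{lem:code}
Fix $r\ge1$ and $t\ge2r+1$. For every integer $L\ge2$ there is a set $X\subseteq[t]^{tL^3}$ with
\[
\log|X|\ge\mu(t,r)L^3-O(L^2\log L)
\]
such that $D(x,y)$ is $r$-robust for all distinct $x,y\in X$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(t,r)$. Let $T$ be the set of words of length $tL$ in which each color occurs $L$ times. For a barrier $P=(S;C_1,\dots,C_p)$, define the \textit{$P$-record} of a word in $T$ to consist of
\begin{itemize}
\item the set of positions of each color in $S$, and
\item for each $i$, the subword formed by the letters from $C_i$, in order but without their positions.
\end{itemize}
A word is determined by its $P$-record together with the class that occupies each remaining position. So if distinct $x,y\in T$ have the same $P$-record, then an edge of $D(x,y)$ crosses $P$. Counting the ways to interleave the subwords, we see that each $P$-record belongs to exactly
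\[
M_P=\frac{((t-|S|)L)!}{\prod_i(|C_i|L)!}
\]
words of $T$. By Stirling's formula, $\log M_P=h(P)L+O(\log L)$.

List the barriers as $P_1,\dots,P_\ell$, and note that $\ell$ does not depend on $L$. Let $q=\max_j|T|/M_{P_j}$ be the largest number of records that a barrier has. Then $\log q=O(L)$, and Lemma \ref{lem:min} gives $\log(|T|/q)=\mu L+O(\log L)$. For each $j$, choose $f_j:T\to\mathbb Z_q$ so that two words have the same image if and only if they have the same $P_j$-record.

Consider the arrays $x=(x_z)_{z\in[L]^2}$ with entries in $T$. Concatenating the entries in a fixed order turns each array into a word of length $tL^3$. Let $\pi_j=(j,j^2)$, and for $\zeta\in[L+\ell]\times[L+\ell^2]$ define
\[
\Phi_\zeta(x)=\sum_{i\in[\ell]\,:\ \zeta-\pi_i\in[L]^2}f_i(x_{\zeta-\pi_i})\in\mathbb Z_q.
\]
Let $X$ be a largest set of arrays on which every $\Phi_\zeta$ is constant. By the pigeonhole principle,
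\begin{align*}
\log|X|&\ge L^2\log|T|-(L+\ell)(L+\ell^2)\log q\\
&=L^2\log(|T|/q)-O(L^2)\ \ge\ \mu L^3-O(L^2\log L).
\end{align*}

Now take distinct $x,y\in X$ and any $j\in[\ell]$. The linear function $\lambda(\alpha,\beta)=2j\alpha-\beta$ satisfies $\lambda(\pi_j)-\lambda(\pi_i)=(j-i)^2$. Among the $z\in[L]^2$ with $x_z\ne y_z$, choose one that maximizes $\lambda$, and let $\zeta=z+\pi_j$. For $i\ne j$ we have $\lambda(\zeta-\pi_i)>\lambda(z)$, so either $\zeta-\pi_i\notin[L]^2$ or $x_{\zeta-\pi_i}=y_{\zeta-\pi_i}$. All terms with $i\ne j$ therefore cancel from the equation $\Phi_\zeta(x)=\Phi_\zeta(y)$, leaving $f_j(x_z)=f_j(y_z)$. Thus $x_z$ and $y_z$ are distinct words with the same $P_j$-record, and an edge of $D(x,y)$ crosses $P_j$. As $j$ was arbitrary, $D(x,y)$ is $r$-robust by Lemma \ref{lem:barrier}.
\end{proof}

The core will be modeled on a colored version of the graphs of Erd\H os and Rogers \cite{ER}. We obtain it by the standard deletion argument for hypergraphs without short cycles (see \cite{EH}).

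\begin{lemma}\label{lem:core}
Fix positive integers $r$ and $t$ with $t\ge\binom r2$. For all large $L$ there is a $t$-edge-colored graph $\Gamma$ on $[L]$ with the following properties.
\begin{enumerate}
\item $\Gamma$ has no $K_{r+1}$, and has at most $L^2$ copies of $K_r$.
\item For every $I\subseteq[L]$ with $|I|\ge L^{1-1/(5r)}$ and every $Q\subseteq[t]$ with $|Q|=\binom r2$, the graph $\Gamma[I]$ contains a rainbow $K_r$ with color set $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=1$ the edgeless graph works, so let $r\ge2$. On a set of $2L$ vertices, make each $r$-set a hyperedge independently with probability $\rho=L^{5/4-r}$. Label each hyperedge independently with a uniformly random $\binom r2$-subset of $[t]$. For a fixed set $I$ of at least $L^{1-1/(5r)}$ vertices and a fixed label $Q$, the probability that $I$ contains no hyperedge labeled $Q$ is at most
\[
\exp\bigl(-\Omega(\rho L^{r-1/5})\bigr)=\exp\bigl(-\Omega(L^{21/20})\bigr).
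\]
There are $O(4^L)$ pairs $(I,Q)$. So with probability $1-o(1)$, every such $I$ contains a hyperedge with each label.

Call a pair of hyperedges \textit{bad} if they share at least two vertices, and call a triple \textit{bad} if its pairwise intersections are three distinct single vertices. The expected number of bad pairs and triples is $O(L^{2r-2}\rho^2+L^{3r-3}\rho^3)=O(L^{3/4})$. By Markov's inequality, there are at most $L$ of them with probability $1-o(1)$. Fix an outcome with both properties. Delete a set of exactly $L$ vertices that includes a vertex from each bad pair and triple, discard the hyperedges that meet this set, and identify the remaining vertices with $[L]$.

Form $\Gamma$ by placing on each remaining hyperedge a rainbow $K_r$ whose color set is its label. Since no bad pair remains, each edge of $\Gamma$ lies in a unique hyperedge. The coloring is therefore well defined, and the second property holds. Since no bad triple remains either, each triangle of $\Gamma$ lies within one hyperedge. It follows that a clique containing a given edge lies within the hyperedge of that edge. Hence there is no $K_{r+1}$, and there are at most $\binom L2$ copies of $K_r$.
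\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $\mu=\mu(t,r)$. For a large integer $L$, let $m=tL^3$, and take $X\subseteq[t]^m$ and $\Gamma$ from Lemmas \ref{lem:code} and \ref{lem:core}.

\textit{Step 1: The codewords.}\\
Let $M=t^{2r}\lceil L^{1-1/(5r)}\rceil$. As in the Gilbert--Varshamov bound, let $Y\subseteq X^L$ be a maximal set of $L$-tuples in which any two differ in at least $M$ of their $L$ entries. Each tuple in $X^L$ differs from some member of $Y$ in fewer than $M$ entries, so $|X|^L\le|Y|\,2^L|X|^M$. Hence there is a constant $\kappa>0$ such that, for all large $L$,
\[
\log|Y|\ge(L-M)\log|X|-L\log2\ge\mu L^4\bigl(1-\kappa L^{-1/(5r)}\bigr).
\]
Given a large $n$, set $L_0=(\mu^{-1}\log n)^{1/4}$ and $L=\lceil L_0(1+\kappa L_0^{-1/(5r)})\rceil$. Since $(1+x)^4(1-x)\ge1$ for small $x>0$, we have $|Y|\ge n$. Moreover,
\begin{equation}\label{eq:size}
tL^4=\frac t\mu\log n+O\!\left((\log n)^{1-\frac1{20r}}\right).
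\end{equation}

\textit{Step 2: The graph.}\\
We define a colored graph $G_0$ on three disjoint sets $W$, $Z$ and $U$. The set $W$ is the union of independent sets $W_i=\{i\}\times[m]$ for $i\in[L]$. For each edge $ii'$ of $\Gamma$, join $W_i$ completely to $W_{i'}$ in the color of $ii'$. There are no other edges inside $W$.

The set $U$ is independent, and its vertices $u$ are assigned distinct tuples $(u_1,\dots,u_L)\in Y$. Join $u$ to each $(i,j)\in W$ in the color $u_i(j)$.

An \textit{attachment} for a copy $K$ of $K_r$ in $\Gamma$ is a clique on $k-2-r$ new vertices that is completely joined to $U$ and to the sets $W_i$ with $i\in V(K)$. We require the edges from any one new vertex to any one of these $r+1$ sets to share a color. The coloring of an attachment is thus specified by a list of
\[
b=\binom{k-2-r}2+(k-2-r)(r+1)=\binom{k-1}2-\binom{r+1}2
\]
colors. For each $K$ and each of the $t^b$ lists, add one attachment, with no edges between different attachments. Let $Z$ be the set of their vertices. Then $|Z|=O(L^2)$, and $Z$ is empty if $r=k-2$. Finally, take $|U|=n-|W|-|Z|$, which is possible because $|Y|\ge n$.

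A clique of $G_0$ has at most one vertex in $U$, at most $r$ in $W$, and at most $k-2-r$ in $Z$. So $G_0$ contains no $K_k$ at all.

\textit{Step 3: No edge can be added inside $U$.}\\
Let $u,v\in U$ be distinct, and let $a\in[t]$. There are at least $M$ indices $i$ with $u_i\ne v_i$, and for each of them $D(u_i,v_i)-a$ has a matching with $r$ edges. There are at most $t^{2r}$ matchings of this size on $[t]$. So a single matching $\{\sigma_1,\dots,\sigma_r\}$ lies in $D(u_i,v_i)-a$ for all $i$ in some set $I$ with $|I|\ge L^{1-1/(5r)}$. Now
\[
1+2r+\binom r2+b=\binom{k-1}2+r+1=c\le t.
\]
We may therefore choose disjoint sets $Q,Q'\subseteq[t]$, of sizes $\binom r2$ and $b$, that avoid the $2r+1$ colors in $\{a\}\cup\sigma_1\cup\dots\cup\sigma_r$.

By Lemma \ref{lem:core}, $\Gamma[I]$ contains a rainbow clique $K$ on vertices $i_1,\dots,i_r$ with color set $Q$. For each $j\in[r]$, the pair $\sigma_j$ is an edge of $D(u_{i_j},v_{i_j})$, so some $w_j\in W_{i_j}$ satisfies $\{\phi(uw_j),\phi(vw_j)\}=\sigma_j$. Take an attachment for $K$ whose list consists of the colors in $Q'$. Once $uv$ is added in color $a$, this attachment and $u,v,w_1,\dots,w_r$ form a $K_k$ with color set
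\[
\{a\}\cup\sigma_1\cup\dots\cup\sigma_r\cup Q\cup Q'.
\]
This set has exactly $c$ elements.

\textit{Step 4: Saturating the graph.}\\
Add colored edges to $G_0$ one at a time for as long as this can be done without creating a member of $\C_c(K_k)$. The resulting graph is $(\C_c(K_k),t)$-saturated, and by Step 3 the set $U$ is still independent. The graph therefore has at most $n(|W|+|Z|)=n(tL^4+O(L^2))$ edges, and \eqref{eq:size} completes the proof.
\end{proof}

Corollary \ref{cor:lower} and Theorem \ref{thm:upper} together prove Theorem \ref{thm:main}.

\section{Cliques with Few Colors}\label{sec:linear}

We turn to the linear case of Theorem \ref{thm:old}. Hanson and Toft \cite{HT} dealt with $c=1$, and Ferrara et al.\ \cite{FJL} proved that $\sat_t(n,\C_2(K_3))=2n-4$ for $t\ge2$ and $n\ge11$. The next theorem covers the remaining parameters. We write $\vee$ for the join, and $K_{k-1}^-$ for $K_{k-1}$ with one edge removed.

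\begin{theorem}\label{thm:linear}
Fix $k\ge4$ and $t\ge c\ge2$, and let $n$ be sufficiently large.
\begin{enumerate}
\item If $c\le\binom{k-1}2$ and $t=c$, then $\sat_t(n,\C_c(K_k))=(k-2)n-\binom{k-1}2$.
\item If $c\le\binom{k-1}2$ and $t>c$, then $\sat_t(n,\C_c(K_k))=(k-1)n-\binom k2-1$.
\item If $c=\binom{k-1}2+1$ and $t\ge\binom k2$, then $\sat_t(n,\C_c(K_k))=(k-1)n-\binom k2$.
\item If $c=\binom{k-1}2+1$ and $t<\binom k2$, then $\sat_t(n,\C_c(K_k))=d(k,t)\,n+O(1)$, where the integer $d(k,t)$ is defined below and satisfies $k-1\le d(k,t)\le3k-6$.
\end{enumerate}
In the first three cases every extremal graph is a coloring of $K_{k-2}\vee\overline{K_{n-k+2}}$, $K_{k-1}^-\vee\overline{K_{n-k+1}}$ or $K_{k-1}\vee\overline{K_{n-k+1}}$, respectively.
\end{theorem}

For $c=\binom{k-1}2+1$, a \textit{seed} is a $t$-edge-colored graph with a root vertex adjacent to all other vertices, such that
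\begin{itemize}
\item it contains no member of $\C_c(K_k)$, and
\item for every $a\in[t]$, some rainbow $K_{k-1}$ through the root avoids the color $a$.
\end{itemize}
We define $d(k,t)$ to be the least degree of the root of a seed. Chakraborti, Hendrey, Lund and Tompkins \cite{CHLT} gave a reduction of this kind for rainbow cliques with an unlimited palette. The extremal graph in the third case is also extremal for their semisaturation problem.

Throughout this section, \textit{twins} are nonadjacent vertices that have the same neighbors and send the same color to each neighbor. The exact results need one uncolored lemma.

\begin{lemma}\label{lem:structure}
Let $d\ge1$ and $n>4d^2+2d$. Suppose that $G$ has $n$ vertices and fewer than $dn$ edges, and that any two nonadjacent vertices have at least $d$ common neighbors. Then $G$ has a vertex $v$ of degree $d$ such that $N(v)$ is completely joined to $V(G)-N(v)$.
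\end{lemma}

\begin{proof}
Let $v$ have minimum degree $\delta$, so $\delta<2d$. At least $n-2d$ vertices lie outside $N[v]$, and each has at least $d$ neighbors in $N(v)$. In particular $\delta\ge d$. If $\delta>d$, then
\[
e(G)\ge\sum_{u\notin N[v]}\Bigl(|N(u)\cap N(v)|+\tfrac12|N(u)-N(v)|\Bigr)\ge\bigl(d+\tfrac12\bigr)(n-2d)>dn,
\]
a contradiction. So $\delta=d$, and every vertex outside $N(v)$ is adjacent to all of $N(v)$.
\end{proof}

\begin{proposition}\label{prop:exact}
In each of the first three cases of Theorem \ref{thm:linear}, the stated graph has a $(\C_c(K_k),t)$-saturated coloring, and it underlies every $(\C_c(K_k),t)$-saturated graph of order $n$ and minimum size.
\end{proposition}

\begin{proof}
Let $G$ be a saturated graph of order $n$ and minimum size. In each case we first give the coloring, which supplies the bound on $e(G)$ needed for Lemma \ref{lem:structure}.

\textit{Case 1:} $t=c\le\binom{k-1}2$.\\
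Color $K_{k-1}$ using all $t$ colors, and replace one vertex by $n-k+2$ twins. There is no $K_k$, and any new edge creates a $K_k$ with all $t=c$ colors.

Any two nonadjacent vertices of $G$ have a $K_{k-2}$ in their common neighborhood. Apply Lemma \ref{lem:structure} with $d=k-2$. The set $N(v)$ is the common neighborhood of $v$ and any nonneighbor, so it is a clique. Thus $G$ contains $K_{k-2}\vee\overline{K_{n-k+2}}$, and by minimality it has no other edges.

\textit{Case 2:} $c\le\binom{k-1}2$ and $t>c$.\\
Color the clique on $\{u,w_1,\dots,w_{k-2}\}$ from $[c-1]$ so that each of these colors appears on an edge other than $uw_1$. Add a twin $w_0$ of $w_1$, and then replace $u$ by a set $U$ of $n-k+1$ twins. For all but one vertex $u'\in U$, recolor $u'w_0$ with the color $c$. This graph is $(k-1)$-partite, so it has no $K_k$.

Each nonedge is the only missing pair in two $k$-sets of vertices whose color sets are $[c-1]$ and $[c]$. For a nonedge in $U$, these are the $k$-sets that omit $w_0$ and $w_1$, respectively. For $w_0w_1$, they are obtained by using the exceptional vertex of $U$ and any other vertex of $U$, respectively. If the nonedge is added in a color $a\ge c$, then the first set becomes a member of $\C_c(K_k)$. If $a\le c$, then the second set does. So the coloring is saturated.

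Now let $xy$ be a nonedge of $G$. Suppose that $N(x)\cap N(y)$ contains only one $K_{k-2}$, and let $Q$ be the nonempty set of colors induced by this clique together with $x$ and $y$. Then $|Q\cup\{a\}|=c$ for every $a\in[t]$. Taking $a\in Q$ gives $|Q|=c<t$, and then taking $a\notin Q$ gives a contradiction. So $N(x)\cap N(y)$ contains two distinct copies of $K_{k-2}$, and Lemma \ref{lem:structure} applies with $d=k-1$. The $(k-1)$-set $N(v)$ contains two copies of $K_{k-2}$, so it misses at most one edge. Thus $G$ contains $K_{k-1}^-\vee\overline{K_{n-k+1}}$, and by minimality it has no other edges.

\textit{Case 3:} $c=\binom{k-1}2+1$ and $t\ge\binom k2$.\\
Replace one vertex $u$ of a rainbow $K_k$ by $n-k+1$ twins. Every $K_k$ in this graph has $\binom k2>c$ colors. Each color $a$ is avoided by some rainbow $K_{k-1}$ through $u$, so joining two twins in color $a$ creates a $K_k$ with exactly $c$ colors.

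Since $t>c$, the argument of Case 2 gives a $(k-1)$-set $W\subseteq V(G)$ that misses at most one edge and is completely joined to the other vertices. By minimality, $G-W$ has at most one edge. As $n$ is large, the pigeonhole principle gives twins $x$ and $y$ with neighborhood $W$. Suppose that $W$ contains a nonedge $w_1w_2$. Since $k\ge4$, there is a third vertex $w_3\in W$, and it lies in every $K_{k-2}$ of $G[W]$. Adding $xy$ in the color $\phi(xw_3)$ then creates only copies of $K_k$ with at most $\binom{k-1}2<c$ colors, a contradiction. So $W$ is a clique, and by minimality $G$ is a coloring of $K_{k-1}\vee\overline{K_{n-k+1}}$.
\end{proof}

For the last case we repeatedly enlarge a bounded set of vertices, following a method of Day \cite{D}.

\begin{proposition}\label{prop:critical}
Let $k\ge4$ and $t\ge c=\binom{k-1}2+1$. Then $k-1\le d(k,t)\le3k-6$, and
\[
\sat_t(n,\C_c(K_k))=d(k,t)\,n+O(1).
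\]
\end{proposition}

\begin{proof}
Write $d=d(k,t)$. A seed needs at least two copies of $K_{k-1}$ through its root, so $d\ge k-1$. To build a seed, take a rainbow clique on $\{u,w_1,\dots,w_{k-2}\}$ with color set $[c-1]$ and root $u$. Replace each $w_i$ in turn by three twins $w_i,w_i',w_i''$, and then recolor all edges $uw_i'$ and $w_i''w_j''$ with the color $c$. This graph is $(k-1)$-partite. The original clique avoids every color $a\ge c$. Substituting $w_i'$ for $w_i$ gives a rainbow clique that avoids $\phi(uw_i)$, and substituting $w_i'',w_j''$ for $w_i,w_j$ gives one that avoids $\phi(w_iw_j)$. So this is a seed, and $d\le3(k-2)$.

For the upper bound on the saturation number, replace the root of a smallest seed by $n-d$ twins. A clique contains at most one of these twins, so no member of $\C_c(K_k)$ appears. Joining two of them in any color does create one. Saturating greedily therefore gives a graph with at most $d(n-d)+\binom d2$ edges.

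For the lower bound, let $G$ be saturated. Suppose that $u$ and $v$ are distinct and nonadjacent, and that $\phi(uw)=\phi(vw)$ for every common neighbor $w$. For each color $a$, the member of $\C_c(K_k)$ created by adding $uv$ in color $a$ must leave a rainbow $K_{k-1}$ avoiding $a$ when $v$ is removed. So $u$ and the common neighbors induce a seed with root $u$, and
\begin{equation}\label{eq:common}
|N(u)\cap N(v)|\ge d.
\end{equation}

Call a vertex \textit{small} if its degree is less than $2d$. We construct sets $\emptyset=R_0\subseteq R_1\subseteq\dots\subseteq R_d$ of size $O(1)$ such that every small vertex outside $R_i$ has at least $i$ neighbors in $R_i$. Given $R_i$ with $i<d$, consider the small vertices outside $R_i$ with exactly $i$ neighbors in $R_i$. Group them according to these neighbors and the colors sent to them. There are at most $(t+1)^{|R_i|}$ groups. Form $R_{i+1}$ by adding to $R_i$ one representative of each group, together with all its neighbors. Then $|R_{i+1}|\le|R_i|+2d(t+1)^{|R_i|}$.

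Let $v\notin R_{i+1}$ be small. If $v$ has more than $i$ neighbors in $R_i$, there is nothing to check. Otherwise let $u$ be the representative of its group, so that $u$ and $v$ are distinct and nonadjacent. If all their common neighbors were in $R_i$, then \eqref{eq:common} would give $i\ge d$. Hence $v$ has a neighbor in $N(u)-R_i\subseteq R_{i+1}-R_i$, and so it has at least $i+1$ neighbors in $R_{i+1}$.

Every vertex outside $R_d$ now has degree at least $2d$ or has at least $d$ neighbors in $R_d$. Therefore
\[
e(G)\ge\sum_{v\notin R_d}\Bigl(|N(v)\cap R_d|+\tfrac12|N(v)-R_d|\Bigr)\ge d(n-|R_d|)=dn-O(1).\qedhere
\]
\end{proof}

Propositions \ref{prop:exact} and \ref{prop:critical} together prove Theorem \ref{thm:linear}.

\section{Conclusion}

The leading term of $\sat_t(n,\C_c(K_k))$ is now explicit for all fixed parameters except when $k\ge4$ and $c=\binom{k-1}2+1\le t<\binom k2$. There Proposition \ref{prop:critical} reduces it to a finite search, but we have no closed formula for $d(k,t)$. Even the growth of $d(k,t)$ with $k$ when $t=c$ is known to us only up to a factor of three.

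The second-order term in Theorem \ref{thm:main} also remains open. Our lower bound is within $O(n\log\log n)$ of the main term, while the construction saves only a small power of $\log n$. We have not tried to optimize that power, and we do not know whether an error of $O(n\log\log n)$ can be achieved.

Finally, suppose that every edge of a graph $H$ lies in a triangle, and let $r$ be the least number of triangles containing an edge. For $t\ge e(H)$, Theorem \ref{thm:lower} shows that $\sat_t(n,\R(H))\ge(t/\mu(t,r)-o(1))\,n\log n$. For which $H$ is this tight? Our construction avoids the forbidden graphs by keeping the clique number small, so graphs that are not complete appear to need a further idea.

\end{document}
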